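\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Ad}{\operatorname{Ad}}
\renewcommand{\phi}{\varphi}

\begin{document}
\baselineskip=14pt

\title[A short proof of smooth rigidity for expanding maps]{A short proof of the fibration theorem for conjugate expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the fibration theorem of Gogolev and Rodriguez Hertz, on which their smooth rigidity results for expanding maps rest. The proof works with matching functions on all finite covers at once.
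\end{abstract}
\maketitle

\section{Introduction}

A $C^r$ self-map $f$ of a closed connected manifold $M$, $r\ge1$, is {\it expanding} if $M$ carries a Riemannian metric in which $Df$ strictly lengthens every non-zero vector. Such a map is a finite self-covering. The topological theory of these maps is complete: by the work of Shub~\cite{Sh}, Franks~\cite{Fr} and Gromov~\cite{Gr}, each of them is conjugate to an affine endomorphism of an infranilmanifold.

Suppose that a homeomorphism $h$ conjugates two expanding maps, $h\circ f_1=f_2\circ h$. Then $h$ is H\"older continuous, but it can be a diffeomorphism only if
\begin{equation}\label{eq_jac}
|\Jac f_1^n(x)|=|\Jac f_2^n(h(x))|\qquad\text{whenever } f_1^n(x)=x.
\end{equation}
On the circle this condition is also sufficient, by Shub and Sullivan~\cite{SS}. Gogolev and Rodriguez Hertz~\cite{GRH} proved that it is sufficient in every dimension for an open and dense set of maps $f_1$. They deduce this from the following fibration theorem, which is the main theorem of their paper. {\it Two conjugate expanding maps of nilmanifolds fiber smoothly over a common expanding map, and any two smooth potentials with equal periodic sums are cohomologous to a function on the common base.}

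In this paper we give a shorter and more elementary proof of that theorem, with the same hypotheses and conclusions.

The proof in~\cite{GRH}, the only earlier one we know of, studies {\it matching functions}, that is, smooth functions which remain smooth when transported by $h$. If the algebraic model is an automorphism $A$ acting on $N/\Gamma$, the central point is that the level set partition of these functions is preserved by translations from $A^{-n}\Gamma$. On a torus this is immediate. In general $A^{-n}\Gamma$ does not normalize $\Gamma$, so these translations do not act on matching functions, and the invariance is obtained in~\cite[\S\S5.1--5.3]{GRH} by induction along the lower central series. Compactness of the leaves is then derived from Ratner's theorem, or from the Ellis--Furstenberg theory of distal actions. Finally, potentials are converted into matching functions by the Ruelle--Perron--Frobenius theorem, together with the regularity theorems of Krzy\.zewski, Sacksteder and Szewc.

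We make two changes. First, we admit functions which are periodic only under a {\it finite index subgroup} of $\Gamma$. This class is invariant under $A^{-n}\Gamma$ for trivial reasons, so the induction disappears and tori need no separate treatment. Each such function takes finitely many values on a $\Gamma$-orbit, which gives compactness of the leaves in a few lines. The same functions are also charts on the base for both maps at once, so smoothness of the induced conjugacy needs no further argument. Second, we normalize potentials by an explicit linear series instead of an eigenfunction of a weighted transfer operator.

Several ideas are borrowed. Matching functions, the use of dense translations together with semicontinuity of the rank, the countability argument for normality, and the plan of normalizing potentials all come from~\cite{GRH}. Locally defined matching functions are used to build invariant foliations for Anosov diffeomorphisms in~\cite{GRH2}, and the dense group of translations is applied to holomorphic expanding maps by Zhang~\cite{Z}. Our series is the one in Gordin's martingale--coboundary decomposition~\cite{Go}. It is a linearized form of the normalization used in~\cite{GRH}, cf.~\cite{GKLM}, and its convergence is a standard estimate, cf.~\cite{Ru}, which we prove in full.

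Section~\ref{sec_results} contains the statements. Section~\ref{sec_average} treats the averaging operator, and the main theorem is proved in Section~\ref{sec_proof}. For completeness, Section~\ref{sec_cor} recalls how Jacobian rigidity follows.

\section{The results}\label{sec_results}

Throughout, $r$ is a real number $\ge1$, or $\infty$, or $\omega$. For non-integer $r$, the class $C^r$ consists of the $C^{\lfloor r\rfloor}$ maps whose top derivatives are locally H\"older with exponent $r-\lfloor r\rfloor$. A {\it nilmanifold} is a quotient $N/\Gamma$ of a simply connected nilpotent Lie group by a cocompact lattice. It is connected, and it may be a point.

Let $f_i\colon M_i\to M_i$, $i=1,2$, be expanding maps conjugate via $h$, and let $\phi_i\in C^r(M_i)$. We write $(f_1,\phi_1)\sim(f_2,\phi_2)$ if
\begin{equation}\label{eq_equiv}
\phi_1-\phi_2\circ h=u-u\circ f_1
\end{equation}
for some continuous $u\colon M_1\to\R$. By the Livshits theorem~\cite{L}, a H\"older function whose sums over all periodic orbits of $f_1$ vanish has the form $u-u\circ f_1$ with $u$ continuous. Hence the relation holds exactly when $\phi_1$ and $\phi_2$ have equal sums over corresponding periodic orbits. In particular, allowing an arbitrary function $u$ in~\eqref{eq_equiv} gives the same relation.

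\begin{theorem}[{\cite[Theorem 2.1]{GRH}}]\label{thm_main}
Let $M_1$ and $M_2$ be closed manifolds homeomorphic to a nilmanifold, let $f_i\colon M_i\to M_i$ be $C^r$ expanding maps, and let $h\colon M_1\to M_2$ be a homeomorphism with $h\circ f_1=f_2\circ h$. There are $C^r$ fibrations $p_i\colon M_i\to\bar M_i$, $C^r$ expanding maps $\bar f_i\colon\bar M_i\to\bar M_i$ and a $C^r$ diffeomorphism $\bar h\colon\bar M_1\to\bar M_2$ with the following properties.
\begin{enumerate}
\item The bases $\bar M_i$ and the fibers of $p_i$ are homeomorphic to nilmanifolds.
\item $p_i\circ f_i=\bar f_i\circ p_i$, \ $p_2\circ h=\bar h\circ p_1$ \ and \ $\bar h\circ\bar f_1=\bar f_2\circ\bar h$.
\item If $\phi_i\in C^r(M_i)$ and $(f_1,\phi_1)\sim(f_2,\phi_2)$, then there are $\bar\phi_i\in C^r(\bar M_i)$ and $w_i\in C^r(M_i)$ such that
$$
\phi_i+w_i-w_i\circ f_i=\bar\phi_i\circ p_i,\qquad \bar\phi_2\circ\bar h=\bar\phi_1 .
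$$
\end{enumerate}
\end{theorem}

The smooth structures on $M_i$ are allowed to be exotic.

\begin{remark}\label{rem_facts}
Besides calculus and basic Lie theory, the proof uses three classical facts.
\begin{enumerate}
\item[(F1)] (Shub, Franks~\cite{Sh,Fr}.) An expanding map of a manifold homeomorphic to a nilmanifold is topologically conjugate to a map $x\Gamma\mapsto A(x)\Gamma$ of a nilmanifold $N/\Gamma$. Here $A$ is an automorphism of $N$, the group $A\Gamma$ has finite index in $\Gamma$, and $A^{-n}$ converges to the identity element $e$ uniformly on compact sets.
\item[(F2)] (Malcev; see~\cite[Chapter II]{Rag}, \cite[\S5.1]{CG}.) If $L\subset N$ is a closed connected subgroup and $L\Gamma$ is closed, then $L\cap\Gamma$ is a cocompact lattice in $L$, and $\log(L\cap\Gamma)$ spans the Lie algebra of $L$.
\item[(F3)] (Ehresmann~\cite{E}.) A $C^r$ submersion $p$ between closed connected manifolds is a locally trivial $C^r$ fibration.\footnote{No derivative is lost. If $\rho$ is a $C^r$ retraction of a tubular neighborhood of a fiber onto that fiber, then $(p,\rho)$ trivializes $p$ near the fiber. For $r=\omega$ one obtains $\rho$ from an analytic embedding in Euclidean space~\cite{Mo}.}
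\end{enumerate}
\end{remark}

Following~\cite{GRH}, call $f\colon M\to M$ {\it very non-algebraic} if for all $a\in\Z$ and $1\le m\le\dim M$ there is a periodic point $x=f^n(x)$ such that $a^n$ is not an eigenvalue of $\bigwedge^mD_xf^n$.

\begin{corollary}[\cite{GRH}]\label{cor_jac}
In the setting of Theorem~\ref{thm_main}, suppose that $f_1$ and $f_2$ are $C^{r+1}$, that $f_1$ is very non-algebraic, and that~\eqref{eq_jac} holds. Then $h$ is a $C^r$ diffeomorphism.
\end{corollary}

\section{The averaging operator of an expanding map}\label{sec_average}

Let $f\colon M\to M$ be a $C^r$ expanding map. Choose a metric and $\theta<1$ such that $\|Df\,v\|\ge\theta^{-1}\|v\|$ for all $v$, and fix a point $o\in M$. Put
$$
Pu(x)=\frac1{\# f^{-1}(x)}\sum_{y\in f^{-1}(x)}u(y),\qquad P_nu=P^nu-P^nu(o).
$$
The operator $P$ preserves $C^r(M)$ and satisfies $P(u\circ f)=u$.

\begin{lemma}\label{lem_series}
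If $u$ is continuous, then $P_nu\to0$ uniformly. If $\phi$ is $C^r$, then the series $w=\sum_{n\ge1}P_n\phi$ converges uniformly and $w$ is $C^r$.
\end{lemma}

\begin{proof}
Join $o$ to $x$ by a shortest path. Its lifts under $f^n$ pair the points of $f^{-n}(o)$ with those of $f^{-n}(x)$, and paired points are at distance at most $\theta^n\operatorname{diam}M$. So $P_nu\to0$ uniformly, by uniform continuity of $u$. Since $\phi$ is Lipschitz, we also get $|P_n\phi|\le C\theta^n$. It remains to prove that $w$ is $C^r$.

Cover $M$ by finitely many coordinate copies of the open unit ball $B\subset\R^d$, each chart extending to a neighborhood of $\bar B$. If $m$ is large, every inverse branch of $f^m$ over one of the closed balls lands in one of the open balls, and is given in coordinates by a map $g\colon\bar B\to B$ with $\|Dg\|\le1/2$. Fix such an $m$ and let $\mathcal G$ be the resulting finite family of maps. For $n=mq+j$ with $0\le j<m$, the function $P^n\phi$ is, in each chart, an average of functions
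$$
\psi_q=\psi_0\circ g_1\circ\dots\circ g_q,\qquad g_1,\dots,g_q\in\mathcal G,
$$
where $\psi_0$ is one of the finitely many coordinate expressions of $\phi,P\phi,\dots,P^{m-1}\phi$.

Suppose that $r\ne\omega$. For an integer $1\le s\le r$, let $|\psi|_s=\sup_{\bar B}\|D^s\psi\|$. If $r$ is finite and not an integer, we also allow $s=r$ and let $|\psi|_r$ be the H\"older seminorm of $D^{\lfloor r\rfloor}\psi$. By the chain rule,
$$
|\psi\circ g|_s\le 2^{-s}|\psi|_s+C_s\sum_{l\in\Z,\ 1\le l<s}|\psi|_l,\qquad g\in\mathcal G .
$$
Induction on $s$ now gives $|\psi_q|_s\le C'_s(2/3)^q$, with $C'_s$ independent of $q$ and of the choice of $\psi_0,g_1,\dots,g_q$. These bounds pass to averages. Hence $\sum_n|P_n\phi|_s<\infty$ in each chart for every $s$, and $w$ is $C^r$.

If $r=\omega$, extend the maps $g\in\mathcal G$ and the functions $\psi_0$ holomorphically to the $\varepsilon$-neighborhood $B_\varepsilon$ of $\bar B$ in $\C^d$. For small $\varepsilon$, the derivatives $D\psi_0$ are bounded and $\|Dg\|\le2/3$ on $B_\varepsilon$. Therefore $g(B_\varepsilon)\subset B_\varepsilon$ and $\|D\psi_q\|\le C(2/3)^q$ on $B_\varepsilon$. So the series for $w$ converges uniformly on $B_\varepsilon$, and its sum is holomorphic.
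\end{proof}

\begin{corollary}\label{cor_normal}
Let $f_1$ and $f_2$ be $C^r$ expanding maps conjugate via $h$, and let $\phi_i\in C^r(M_i)$ satisfy $(f_1,\phi_1)\sim(f_2,\phi_2)$. There are $w_i\in C^r(M_i)$ such that the functions $\hat\phi_i=\phi_i+w_i-w_i\circ f_i$ satisfy $\hat\phi_1=\hat\phi_2\circ h$.
\end{corollary}

\begin{proof}
Let $w_i$ be given by Lemma~\ref{lem_series} for $(f_i,\phi_i)$, with base points $o$ and $h(o)$. Write $P$ for the operator of $f_1$. Since $h$ intertwines the two averaging operators, $w_2\circ h=\sum_{n\ge1}P_n(\phi_2\circ h)$. So, by~\eqref{eq_equiv},
$$
w_1-w_2\circ h=\sum_{n\ge1}P_n(u-u\circ f_1)=\sum_{n\ge1}(P_nu-P_{n-1}u)=u(o)-u .
$$
Hence $\hat\phi_1-\hat\phi_2\circ h=(u-u\circ f_1)-u+u\circ f_1=0$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec_proof}

We first construct the fibrations and then check property (3).

\subsection{Matching functions on the universal cover}

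Identify $M_2$ with $N/\Gamma$ by (F1), and $M_1$ with $M_2$ by $h$. Then $M_1$ and $M_2$ are the same topological space $N/\Gamma$ with two smooth structures, $h$ is the identity, and both $f_i$ are induced by $A$. Let $\tilde M_i$ denote $N$ with the smooth structure lifted from $M_i$, which need not be the Lie group structure. The map $A$ and the deck transformations $R_\gamma\colon x\mapsto x\gamma$, $\gamma\in\Gamma$, are $C^r$ diffeomorphisms of both $\tilde M_1$ and $\tilde M_2$.

The group $\Lambda=\bigcup_{n\ge0}A^{-n}\Gamma$ is dense in $N$. Indeed, $N=K\Gamma$ for some compact $K$, so $N=A^{-n}(K)\,A^{-n}(\Gamma)$, and $A^{-n}(K)$ shrinks to $e$.

Let $W$ be the set of functions $\psi\colon N\to\R$ such that
\begin{itemize}
\item $\psi$ is $C^r$ both on $\tilde M_1$ and on $\tilde M_2$;
\item there is a finite index subgroup $\Gamma'\subset\Gamma$, depending on $\psi$, with $\psi\circ R_\gamma=\psi$ for all $\gamma\in\Gamma'$.
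\end{itemize}

\begin{lemma}\label{lem_inv}
The maps $A^{\pm1}$ and $R_\lambda\colon x\mapsto x\lambda$, $\lambda\in\Lambda$, are $C^r$ diffeomorphisms of both $\tilde M_i$, and composition with each of them preserves $W$.
\end{lemma}

\begin{proof}
If $\psi$ is $\Gamma'$-periodic, then $\psi\circ A$, $\psi\circ A^{-1}$ and $\psi\circ R_\gamma$, $\gamma\in\Gamma$, are periodic under $\Gamma\cap A^{-1}\Gamma'$, $A\Gamma'$ and $\gamma\Gamma'\gamma^{-1}$, respectively. All three groups have finite index in $\Gamma$. For $\lambda=A^{-n}\gamma$ we have $R_\lambda=A^{-n}\circ R_\gamma\circ A^n$.
\end{proof}

\subsection{The level sets are cosets}

\begin{lemma}\label{lem_cosets}
There is a closed connected subgroup $H\subset N$ with $A(H)=H$ such that
$$
Hx=Hy\iff\psi(x)=\psi(y)\ \text{ for all }\psi\in W.
$$
\end{lemma}

\begin{proof}
Write $x\equiv y$ for the relation on the right. By Lemma~\ref{lem_inv}, $x\equiv y$ implies $xz\equiv yz$ for all $z\in\Lambda$, and hence, by continuity, for all $z\in N$. The classes of a right-invariant equivalence relation on a group are the cosets $Hx$ of a subgroup $H$, namely the class of $e$. This subgroup is closed, and $A(H)=H$ by Lemma~\ref{lem_inv}.

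Being closed, $H$ is a Lie group, so its identity component $H^0$ is open in $H$. Also $A(H^0)=H^0$. If $g\in H$, then $A^{-n}g\in H^0$ for large $n$, and so $g\in H^0$.
\end{proof}

Let $Q=H\backslash N$ with the quotient topology, and let $\pi\colon N\to Q$ be the projection.

\begin{lemma}\label{lem_charts}
There is a $C^r$ structure on $Q$ for which $\pi\colon\tilde M_i\to Q$ is a $C^r$ submersion for both $i=1$ and $i=2$. Moreover, every point of $N$ has a neighborhood $U$ and a finite tuple $\Psi$ of functions from $W$ such that
\begin{equation}\label{eq_sep}
\Psi(y)=\Psi(z)\iff Hy=Hz\qquad\text{for }y,z\in U.
\end{equation}
\end{lemma}

\begin{proof}
Fix $i$. Let $k(x)$ be the dimension of the span of $\{d_x\psi:\psi\in W\}$ in $T^*_x\tilde M_i$. The set where $k(x)$ is maximal is open and non-empty, so it meets every orbit $x\Lambda$. By Lemma~\ref{lem_inv}, $k(x\lambda)=k(x)$ for $\lambda\in\Lambda$. Hence $k(x)$ is a constant $k$.

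Given $x$, choose a tuple $\Psi=(\psi_1,\dots,\psi_k)$ from $W$ with independent differentials at $x$. Complete it to $C^r$ coordinates $(s,t)$, $s=\Psi$, which range over a product of balls on a neighborhood $U$ of $x$ in $\tilde M_i$. For any $\psi\in W$, the differential $d\psi$ is a combination of $d\psi_1,\dots,d\psi_k$ at each point of $U$. So $\psi$ does not depend on $t$, that is,
\begin{equation}\label{eq_factor}
\psi|_U=F_\psi\circ\Psi\quad\text{with $F_\psi$ of class $C^r$.}
\end{equation}
With Lemma~\ref{lem_cosets} this gives~\eqref{eq_sep}. Since $\pi|_U$ and $\Psi|_U$ are continuous open maps, $\Psi$ induces a homeomorphism of the open set $\pi(U)$ onto a ball in $\R^k$. In this chart $\pi$ is the map $(s,t)\mapsto s$.

Now take all these charts, for both values of $i$ together. The coordinates of each chart are functions from $W$, and by~\eqref{eq_factor} every function from $W$ is $C^r$ in every chart. So all transition maps are $C^r$, and the charts form a single $C^r$ atlas.
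\end{proof}

\subsection{The subgroup is rational and normal}

\begin{lemma}\label{lem_normal}
For every $x\in N$, each compact set meets only finitely many of the cosets $Hx\gamma$, $\gamma\in\Gamma$. The subgroup $H$ is normal, and $H\cap\Gamma$ is a cocompact lattice in $H$.
\end{lemma}

\begin{proof}
Let $K\subset N$ be compact, and take $U$ and $\Psi$ as in~\eqref{eq_sep} at the point $e$. Choose $n$ with $A^{-n}(K)\subset U$ and put $\Phi=\Psi\circ A^{-n}$. Since $A(H)=H$, the map $\Phi$ takes different values at points of $K$ which lie in different cosets of $H$. On the other hand, the components of $\Phi$ belong to $W$. So $\Phi$ is constant on cosets of $H$ and periodic under a finite index subgroup of $\Gamma$, and it takes only finitely many values on $Hx\Gamma$. This proves the first claim.

It follows that $Hx\Gamma$ is closed, and hence so is $(x^{-1}Hx)\Gamma$. Let $\mathfrak h$ be the Lie algebra of $H$. By (F2), $H\cap\Gamma$ is cocompact in $H$, and for every $x$ the space $\Ad(x^{-1})\mathfrak h$ is spanned by finitely many vectors of the countable set $\log\Gamma$. Thus $x\mapsto\Ad(x^{-1})\mathfrak h$ is a continuous map from the connected space $N$ to a Grassmannian, with countable image. Such a map is constant. Since $H$ is connected, it is normal.
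\end{proof}

\subsection{Fibrations}

Now $Q=N/H$ is a simply connected nilpotent Lie group. The image $\bar\Gamma$ of $\Gamma$ in $Q$ is cocompact, and it is discrete by Lemma~\ref{lem_normal} with $x=e$. So $\bar M=Q/\bar\Gamma$ is a nilmanifold. The fibers of the projection
$$
p\colon N/\Gamma\to\bar M
$$
are homeomorphic to the nilmanifold $H/(H\cap\Gamma)$.

Give $Q$ the $C^r$ structure of Lemma~\ref{lem_charts}. The maps $A$ and $R_\gamma$, $\gamma\in\Gamma$, are $C^r$ diffeomorphisms of $\tilde M_1$ which permute the fibers of the submersion $\pi$, so they induce $C^r$ diffeomorphisms of $Q$. Therefore $\bar M$ inherits a $C^r$ structure, and $A$ induces a $C^r$ local diffeomorphism $\bar f\colon\bar M\to\bar M$. Viewed as a map $p_i\colon M_i\to\bar M$, the projection $p$ is a $C^r$ submersion for $i=1,2$, hence a $C^r$ fibration by (F3). Set
$$
\bar M_1=\bar M_2=\bar M,\qquad\bar f_1=\bar f_2=\bar f,\qquad\bar h=\mathrm{id}.
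$$
Then (1) and (2) hold, and $\bar h$ is a $C^r$ diffeomorphism.

To see that $\bar f$ is expanding, fix a continuous Riemannian metric $\sigma$ on $\bar M$. As $p_1$ is a submersion and $M_1$ is compact, pulling back by $p_1$ changes norms of covectors by a factor between $C^{-1}$ and $C$. With $\theta$ as in Section~\ref{sec_average} for $f_1$, the identity $p_1^*(\bar f^n)^*=(f_1^n)^*p_1^*$ gives
$$
\|(\bar f^n)^*\xi\|\ge C^{-2}\theta^{-n}\|\xi\|,\qquad \xi\in T^*\bar M.
$$
A linear isomorphism and its transpose have the same singular values, so $\bar f^n$ expands $\sigma$ for some $n$. Then $\bar f$ expands the metric $\sum_{j=0}^{n-1}(\bar f^j)^*\sigma$, and also any sufficiently close smoothing of it.

\subsection{The matching property}

Let $(f_1,\phi_1)\sim(f_2,\phi_2)$. By Corollary~\ref{cor_normal}, the functions $\phi_i+w_i-w_i\circ f_i$, $i=1,2$, are one and the same function $\hat\phi$ on $N/\Gamma$. It is $C^r$ in both smooth structures, so its lift belongs to $W$ and is constant on the cosets of $H$. Hence $\hat\phi=\bar\phi\circ p$ for a function $\bar\phi$ on $\bar M$, which is $C^r$ because $p_1$ has local $C^r$ sections. Property (3) holds with $\bar\phi_1=\bar\phi_2=\bar\phi$. This completes the proof of Theorem~\ref{thm_main}.\qed

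\begin{remark}
The last argument shows that the matching functions of~\cite{GRH}, which are the $\Gamma$-periodic elements of $W$, are exactly the functions $\bar\psi\circ p$ with $\bar\psi\in C^r(\bar M)$. So our fibrations coincide with the ones constructed there.
\end{remark}

\begin{remark}
Lemma~\ref{lem_inv} is false for the smaller class of $\Gamma$-periodic functions. Let $N=\R^3$ with the Heisenberg product $(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy')$, let $\Gamma=\Z^3$, and let both maps be induced by $A(x,y,z)=(2x,2y,4z)$. For $\lambda=(\frac12,0,0)\in\Lambda$ and $\gamma=(0,1,0)$ we have $\lambda^{-1}\gamma\lambda=(0,1,-\frac12)\notin\Gamma$, so $R_\lambda$ does not preserve $\Gamma$-periodicity. Dropping periodicity altogether would preserve Lemmas~\ref{lem_inv}--\ref{lem_charts}, but not the proof of Lemma~\ref{lem_normal}. The finite index condition meets both needs.
\end{remark}

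\section{Proof of the Corollary}\label{sec_cor}

This deduction follows~\cite[\S6]{GRH}.

\begin{proof}[Proof of Corollary~\ref{cor_jac}]
The functions $\phi_i=\log|\Jac f_i|$ are $C^r$, and $(f_1,\phi_1)\sim(f_2,\phi_2)$ by~\eqref{eq_jac}. Apply Theorem~\ref{thm_main} with regularity $r$. By (3), the Jacobian of $f_1$ with respect to the measure $\mu=e^{-w_1}\mathrm{vol}$ is $J\circ p_1$, where $J=e^{\bar\phi_1}$. The measure $\bar\mu=(p_1)_*\mu$ has a positive continuous density. The map $f_1$ sends fibers onto fibers, with a constant number $b$ of sheets. So for every small open set $U\subset\bar M_1$ we have
$$
\int_UJ\,d\bar\mu=b\,\bar\mu(\bar f_1(U)).
$$
Thus $J$ is $b$ times the Jacobian of $\bar f_1$ with respect to $\bar\mu$. Consequently, at every periodic point $x=f_1^n(x)$, the determinant of $D_xf_1^n$ on $E=\ker Dp_1$ has modulus $b^n$.

The bundle $E$ is orientable because $M_1$ and $\bar M_1$ are, and $Df_1$ either preserves its orientation everywhere or reverses it everywhere. So this determinant equals $a^n$, where $a=\pm b$ does not depend on $x$. If $E$ has rank $m\ge1$, then $a^n$ is an eigenvalue of $\bigwedge^mD_xf_1^n$ at all periodic points, contrary to the hypothesis. Hence the fibers are points, the $p_i$ are $C^r$ diffeomorphisms, and so is $h=p_2^{-1}\circ\bar h\circ p_1$.
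\end{proof}

\begin{thebibliography}{GKLM}

\bibitem[CG]{CG} L. Corwin, F. Greenleaf, {\it Representations of nilpotent Lie groups and their applications. Part I.} Cambridge Stud. Adv. Math. 18, Cambridge University Press, 1990.

\bibitem[E]{E} C. Ehresmann, {\it Les connexions infinit\'esimales dans un espace fibr\'e diff\'erentiable.} Colloque de topologie (Bruxelles, 1950), Thone, Li\`ege, 1951, 29--55.

\bibitem[Fr]{Fr} J. Franks, {\it Anosov diffeomorphisms.} Global Analysis, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 61--93.

\bibitem[GKLM]{GKLM} P. Giulietti, B. Kloeckner, A. Lopes, D. Marcon, {\it The calculus of thermodynamical formalism.} J. Eur. Math. Soc. 20 (2018), 2357--2412.

\bibitem[GRH]{GRH} A. Gogolev, F. Rodriguez Hertz, {\it Smooth rigidity for very non-algebraic expanding maps.} J. Eur. Math. Soc. 25 (2023), 3289--3323. Numbering refers to arXiv:1911.07751.

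\bibitem[GRH2]{GRH2} A. Gogolev, F. Rodriguez Hertz, {\it Smooth rigidity for very non-algebraic Anosov diffeomorphisms of codimension one.} arXiv:2105.10539.

\bibitem[Go]{Go} M. Gordin, {\it The central limit theorem for stationary processes.} Dokl. Akad. Nauk SSSR 188 (1969), 739--741.

\bibitem[Gr]{Gr} M. Gromov, {\it Groups of polynomial growth and expanding maps.} Publ. Math. IH\'ES 53 (1981), 53--73.

\bibitem[L]{L} A. Livshits, {\it Cohomology of dynamical systems.} Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972), 1296--1320.

\bibitem[Mo]{Mo} C. Morrey, {\it The analytic embedding of abstract real-analytic manifolds.} Ann. of Math. 68 (1958), 159--201.

\bibitem[Rag]{Rag} M. S. Raghunathan, {\it Discrete subgroups of Lie groups.} Springer, 1972.

\bibitem[Ru]{Ru} D. Ruelle, {\it The thermodynamic formalism for expanding maps.} Comm. Math. Phys. 125 (1989), 239--262.

\bibitem[Sh]{Sh} M. Shub, {\it Endomorphisms of compact differentiable manifolds.} Amer. J. Math. 91 (1969), 175--199.

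\bibitem[SS]{SS} M. Shub, D. Sullivan, {\it Expanding endomorphisms of the circle revisited.} Ergodic Theory Dynam. Systems 5 (1985), 285--289.

\bibitem[Z]{Z} J. Zhang, {\it Holomorphic expanding maps.} arXiv:2610.01525.

\end{thebibliography}

\end{document}
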